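\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{The exact solvability threshold for the doubly critical\\
viscous Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

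\begin{document}
\maketitle

\begin{abstract}
The Lebesgue space theory of Ben-Artzi, Souplet and Weissler for
$u_t-\Delta u=|\nabla u|^p$ in $\R^d$, $1<p<2$, leaves one endpoint
undecided: data in $L^1$ when $p=(d+2)/(d+1)$. We settle this case for
nonnegative data by an existence criterion with no gap in the constants.
To a datum $u_0$ we attach a number $K(u_0)$, defined through the linear
heat flow alone. If $K(u_0)<d+1$, there is a global solution. If
$K(u_0)>d+1$, there is no solution in $C([0,T];L^1)$ for any $T>0$. The
criterion extends to measures, and for compactly supported data above the
threshold all approximating solutions diverge at every point. It yields
the exact critical coefficient of the singularity
$|x|^{-d}(\log\frac1{|x|})^{-d-2}$. Uniqueness fails for every datum below
the threshold, including $u_0=0$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

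This paper deals with the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
 u_t-\Delta u=|\nabla u|^p & \text{in }D_T:=(0,T)\times\R^d,\\
 u(0)=\mu\ge0 & \text{in }\R^d,
\end{cases}
\qquad p=\frac{d+2}{d+1},\quad d\ge1,
\end{equation}
where $\mu$ is an integrable function $u_0$ or, more generally, a finite
Borel measure.

For an arbitrary exponent $1<p<2$, the change of variables
$u\mapsto\lambda^{(2-p)/(p-1)}u(\lambda^2t,\lambda x)$ preserves the
equation and the $L^{r_c}$ norm of the datum, where $r_c:=d(p-1)/(2-p)$.
Ben-Artzi, Souplet and Weissler \cite{BSW02} proved that the problem is
well posed in $L^r(\R^d)$, $1\le r<\infty$, if $r>r_c$ or $r=r_c>1$, and
that existence and uniqueness both fail if $1\le r<r_c$. Neither result
covers $r=r_c=1$, which is the case of $L^1$ data with the exponent in
\eqref{P}. Borrowing the terminology of Brezis and Cazenave \cite{BC96},
we call it \emph{doubly critical}. Sufficient conditions for existence
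are known at this exponent \cite{IKO22,Ng23}, but they do not answer the
following question.

\medskip
\noindent\textbf{Question.} \emph{For which $0\le u_0\in L^1(\R^d)$ does
\eqref{P} have a solution in $C([0,T];L^1(\R^d))$ for some $T>0$? When
there is one, is it unique?}

\medskip
We write $G_t$ for the Gauss kernel and $S(t)\mu:=G_t*\mu$.

\begin{definition}\label{def:sol}
A nonnegative function $u$ with
$u,|\nabla u|^p\in L^1_{\rm loc}([0,T)\times\R^d)$ is a \emph{weak
supersolution} of \eqref{P} on $(0,T)$ if
\[
 -\iint_{D_T}u\,(\zeta_t+\Delta\zeta)\ \ge\
 \iint_{D_T}|\nabla u|^p\zeta+\int\zeta(0)\dd\mu
 \qquad\text{for all }0\le\zeta\in C_c^\infty([0,T)\times\R^d).
\]
It is a \emph{weak solution} if equality holds, and a \emph{classical
solution} if moreover $u\in C^{1,2}(D_T)$. A \emph{strong solution} is a
classical solution on $(0,\infty)$ such that $u\in C((0,\infty);L^1)$, $u$
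and $\nabla u$ are bounded on $[\tau,\infty)\times\R^d$ for every $\tau>0$,
and $\|u(t)-S(t)\mu\|_1\to0$ as $t\downarrow0$.
\end{definition}

The answer is expressed by the following quantity. For a finite measure
$\mu\ge0$ and $T>0$ put
\begin{equation}\label{K}
\begin{aligned}
 K_T(\mu)&:=\sup\Big\{\int_0^T\big\|\nabla S(t)(f\mu)\big\|_p^p\dd t:\
 \int|f|^p\dd\mu\le1\Big\},\\
 K(\mu)&:=\lim_{T\downarrow0}K_T(\mu)\in[0,\infty].
\end{aligned}
\end{equation}
It is homogeneous: $K(\lambda\mu)=\lambda^{1/(d+1)}K(\mu)$ for
$\lambda>0$.

\subsection{Main results}

\begin{maintheorem}[The threshold in $L^1$]\label{thm:A}
Let $0\le u_0\in L^1(\R^d)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $K(u_0)<d+1$, then \eqref{P} has a classical solution
 $u\in C([0,\infty);L^1(\R^d))$.
\item If $K(u_0)>d+1$ and $T>0$, then no function
 $u\in C([0,T];L^1(\R^d))$, of any sign, with $u(0)=u_0$ and
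 $\nabla u\in L^p_{\rm loc}(D_T)$ satisfies the equation in
 $\mathcal D'(D_T)$.
\end{enumerate}
Thus the data $\lambda u_0$ are solvable for $0<\lambda<\lambda_*$ and not
solvable for $\lambda>\lambda_*$, where
$\lambda_*=\big((d+1)/K(u_0)\big)^{d+1}\in[0,\infty]$.
\end{maintheorem}

The same threshold governs measure data, and above it the obstruction is
local.

\begin{maintheorem}[Minimal solution and complete blow-up]\label{thm:B}
Let $\mu\ge0$ be a finite measure.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $K(\mu)<d+1$, then \eqref{P} has a strong solution $U$, and
 $U\le v$ a.e.\ in $D_T$ for every weak supersolution $v$ on any interval
 $(0,T)$.
\item Let $K(\mu|_B)>d+1$ for some ball $B$, and let $T>0$. Then \eqref{P}
 has no weak supersolution on $(0,T)$. If $u_n$ are classical solutions on
 $(0,T)$ with data $\mu_n\ge0$ converging vaguely to $\mu$, then
 $u_n\to+\infty$ locally uniformly in $D_T$.
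\end{enumerate}
\end{maintheorem}

We next evaluate $K$ in terms of the size of the datum. Let
\begin{equation}\label{consts}
 \kappa:=\|\nabla G_1\|_p^p,\qquad
 b_d:=\Big(\frac{d+1}{2\kappa}\Big)^{d+1},\qquad
 a_d:=\frac{(d+1)^{d+1}}{(d+2)^{d+2}}\,b_d,\qquad
 A_d:=\frac{(d+1)\,a_d}{|\mathbb S^{d-1}|}.
\end{equation}

\begin{maintheorem}[Explicit criteria and the critical coefficient]\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\underline a$ and $\overline a$ be the lower and upper limits of
 $(\log\frac1r)^{d+1}\mu(B_r(x_0))$ as $r\downarrow0$. Then
 \[
  \Big(\frac{K(\mu|_{B_1(x_0)})}{d+1}\Big)^{d+1}\ \ge\
  \max\Big\{\frac{\underline a}{a_d},\ \frac{\overline a}{b_d}\Big\}.
 \]
\item For $0\le u_0\in L^1(\R^d)$,
 \[
  \Big(\frac{K(u_0)}{d+1}\Big)^{d+1}\ \le\ \frac1{a_d}\,
  \limsup_{r\downarrow0}\Big(\log\frac1r\Big)^{d+1}
  \int_{\{u_0>r^{-d}\}}u_0 .
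 \]
\item Let $u_A(x):=A|x|^{-d}(\log\frac1{|x|})^{-d-2}$ for $|x|<\frac12$,
 and $u_A(x):=0$ otherwise. For $0<A<A_d$, problem \eqref{P} with datum
 $u_A$ has a strong solution. For $A>A_d$, the conclusions of
 Theorem~\ref{thm:B}\textnormal{(b)} hold.
\end{enumerate}
\end{maintheorem}

For instance, $A_1=4/(27\kappa^2)\approx5.53$. The second half of the
Question has a negative answer for all data below the threshold.

\begin{maintheorem}[Nonuniqueness]\label{thm:D}
Let $K(\mu)<d+1$ and let $U$ be the minimal solution. There are
$T,\gamma_0,C>0$ such that, for every $x_0\in\R^d$ and
$\gamma\in(0,\gamma_0]$, problem \eqref{P} has a strong solution $V$ with
\[
 \|V(T)-U(T)\|_1=\gamma,\qquad
 0\le V-U\le C\,t^{-d/2}e^{-|x-x_0|/\sqrt t}\quad\text{for }0<t\le T.
\]
If $\mu=0$, each of these solutions satisfies
\begin{equation}\label{rate}
 \lim_{t\downarrow0}\Big(\log\frac1t\Big)^{d+1}\|V(t)\|_1
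 =\Big(\frac{d+1}{\kappa}\Big)^{d+1}.
\end{equation}
\end{maintheorem}

Consequently, existence, uniqueness and continuous dependence all fail in
the cone $L^1_+$ of nonnegative integrable functions.

\begin{maincorollary}[Ill-posedness in $L^1$]\label{cor:E}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The data for which \eqref{P} has no weak solution on any interval
 contain a dense $G_\delta$ subset of $L^1_+$. Some of them satisfy
 $\int u_0[\log(e+u_0)]^\beta<\infty$ for all $\beta<d+1$.
\item If $u_0\ge0$ and $\int u_0[\log(e+u_0)]^{d+1}<\infty$, then \eqref{P}
 has uncountably many classical solutions in $C([0,\infty);L^1)$.
\item Every $u_0\in L^1_+$ is the $L^1$ limit of smooth bounded nonnegative
 data whose bounded solutions tend to $+\infty$ locally uniformly in
 $(0,\infty)\times\R^d$.
\end{enumerate}
\end{maincorollary}

\subsection{Comments on the main results}

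\begin{remark}[On Theorems~\ref{thm:A} and \ref{thm:B}]
(1) The case $K=d+1$, which concerns at most one datum on each ray, is not
decided here.

(2) For compactly supported $\mu$ the two parts of Theorem~\ref{thm:B} are
otherwise complementary. Part (b) assumes nothing about the solutions at
spatial infinity. It applies to mollified data, and to the truncations
$\min\{u_0,n\}$.

(3) By duality, $K_T(\mu)^{d+1}$ is the best constant in a trace
inequality for the backward heat equation (Lemma~\ref{lem:dual}). So the
threshold is set by a sharp inequality of Hardy type, as it is for the
linear heat equation with a singular potential \cite{BG84,CM99}.
\end{remark}

\begin{remark}[On the constants]
Here is a heuristic explanation, which is not used in the proofs. A small
concentrated solution is close to $M(t)G_t$, and then $tM'\approx\kappa M^p$.
A mass $m$ placed at scale $r$ should therefore become large before time
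$T$ precisely when $\kappa m^{p-1}\log(T/r^2)>d+1$. The left-hand side is
approximately $K_T$ for such a datum. The theorems show that \eqref{K}
accounts exactly for the interaction of arbitrarily many masses, at
arbitrary positions and scales.
\end{remark}

\subsection{Relation to the literature}

\emph{Gradient source.} For bounded data the solutions are global
\cite{AB98,GGK03}. Measure data were studied by Andreucci \cite{An97} and
in \cite{BSW02}. Nguyen \cite{Ng23} obtained existence under capacitary
smallness conditions, for a large class of operators. The closest result
at the exponent of \eqref{P} is due to Ishige, Kawakami and Okabe
\cite[Theorem~1.5 and Corollary~1.3]{IKO22}. It gives local existence in
$L\log^{d+1}L$, and for $u_A$ with $A$ small. Theorem~\ref{thm:C} shows that
these logarithmic exponents are optimal and replaces smallness by $A<A_d$.
Lauren\c cot and Souplet \cite{LS03} proved that at this exponent the mass
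of every nontrivial nonnegative solution is unbounded as $t\to\infty$;
Lemma~\ref{lem:noconc} is a small-scale counterpart of that fact.

\emph{Gradient absorption.} With the opposite sign of the nonlinearity,
every nonnegative $L^1$ datum is admissible at this exponent and the Dirac
mass is not \cite{BL99,BSW02}. Gallay and Lauren\c cot \cite{GL07} showed
that the mass then decays like $(\log t)^{-d-1}$ as $t\to\infty$, with the
constant that appears in \eqref{rate}.

\emph{The stationary problem.} Hansson, Maz'ya and Verbitsky \cite{HMV99}
characterized the measures $\omega\ge0$ for which
$-\Delta u=|\nabla u|^p+\omega$ is solvable, up to a multiplicative
constant. Their necessary condition comes from the test function
$|\phi|^{p'}$, which we also use.

\emph{Power source.} For $u_t-\Delta u=u^{1+2/d}$, Brezis and Cazenave
\cite{BC96} found $L^1$ data without nonnegative solutions, and Hisa and
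Ishige \cite{HI18} identified the optimal singularity up to its
coefficient; see also the duality criterion of Baras and Pierre
\cite{BP85}. Torebek \cite{To26} showed that nonexistence forces
instantaneous complete blow-up. As in the ``no return'' step of that paper,
we use the heat kernel to turn a bound at one point into local $L^1$
bounds at earlier times.

\subsection{Strategy of the proofs}

Both directions come from one identity. Let $q:=p'=d+2$.

\emph{1. Powers of linear solutions as test functions.} If
$\phi_t+\Delta\phi=\dv g$, then
\[
 \frac{\mathrm d}{\mathrm dt}\int u|\phi|^q
 =\int\big(|\xi|^p-q\,\xi\cdot g\big)+R,
 \qquad \xi:=|\phi|^{q-2}\phi\,\nabla u,
\]
with a remainder $R$ of no definite sign. By Young's inequality the
integrand is at least $-(d+1)^{d+1}|g|^q$. If $R$ were absent, integration
in time would give $K\le d+1$.

\emph{2. The remainder is of higher order in the mass.} It is controlled
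by $\int u^{1+2/d}|\phi|^q$. At the exponent of \eqref{P}, a weighted
Gagliardo--Nirenberg inequality makes this negligible whenever $u$ has
little mass in small cubes (Lemma~\ref{lem:remainder}). This is why no
constant is lost.

\emph{3. Small cubes do have little mass.} A concentrated mass contributes
a fixed amount to $\iint|\nabla u|^p$ on each larger dyadic scale, and the
total is finite (Lemma~\ref{lem:noconc}).

\emph{4. Equality in Young's inequality.} To prove existence we choose
$g=(p-1)\phi|\nabla u|^{p-2}\nabla u$. The identity then bounds the mass
of $u$ from above when $K<d+1$ (Lemma~\ref{lem:apriori}). This is a variant
of the adjoint method \cite{Ev10,CG20}, with the usual drift divided by
$q$.

\section{Preliminaries}

\subsection{Notation and constants}

The letter $C$ denotes constants depending only on $d$, unless other
dependences are indicated. Integrals without a domain are over $\R^d$. A
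\emph{$\rho$-cube} is a closed cube of side $\rho$ with edges parallel to
the axes. We fix an even probability density $\eta\in C_c^\infty(B_1)$ and
put $\eta_n(x):=n^d\eta(nx)$. The following relations are used repeatedly.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
symbol & value & relations\\
\midrule
$p$ & $\frac{d+2}{d+1}$ & $p-1=\frac1{d+1}=\frac{2-p}d$, \quad
 $(1+\frac1d)p=1+\frac2d$\\[1mm]
$q$ & $d+2$ & $(q-1)p=q$, \quad $(p-1)q=p$, \quad $\frac qd=1+\frac2d$\\[1mm]
$\Lambda$ & $(d+1)^{d+1}$ & $\min_{y\ge0}(cy^p-qyz)=-c^{1-q}\Lambda z^q$
 \ for $c>0$, $z\ge0$\\[1mm]
$\kappa$ & $\dfrac{\Gamma(\frac{d+p}2)}{(4\pi)^{d(p-1)/2}\,p^{(d+p)/2}\,\Gamma(\frac d2)}$
 & $\|\nabla G_t\|_p^p=\kappa/t$\\
\bottomrule
\end{tabular}
\end{center}
We use Hardy's inequalities \cite[Theorems~327 and 330]{HLP}: for $h\ge0$,
$r>1$ and $\alpha>-1$,
\begin{align}
 \int_0^\infty\Big(\frac1s\int_0^sh\Big)^r\dd s
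 &\le\Big(\frac r{r-1}\Big)^r\int_0^\infty h^r\dd s,\label{hardy1}\\
 \int_0^\infty s^\alpha\Big(\int_s^\infty h\Big)^r\dd s
 &\le\Big(\frac r{\alpha+1}\Big)^r\int_0^\infty s^{\alpha+r}h^r\dd s.
 \label{hardy2}
\end{align}
The constant in \eqref{hardy1} is optimal.

\subsection{The backward heat equation}

For a vector field $g\in L^q\cap L^\infty(D_T;\R^d)$ define
\[
 \varphi_g(t,y):=\int_t^T\!\!\int\nabla G_{s-t}(x-y)\cdot g(s,x)\dd x\dd s .
\]
This function is bounded and continuous on $[0,T]\times\R^d$, and it solves
$\varphi_t+\Delta\varphi=\dv g$, $\varphi(T)=0$. We write $\|g\|$ for the
norm in $L^q(D_T)$. The parabolic Calder\'on--Zygmund estimate
\cite[Chapter~IV]{LSU} and Young's convolution inequality give
\begin{equation}\label{CZ}
 \|\nabla\varphi_g\|\le C\|g\|,\qquad \|\varphi_g\|\le C\sqrt T\,\|g\|.
\end{equation}

\begin{lemma}[Duality]\label{lem:dual}
Let $\mu\ge0$ be a finite measure.
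\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $K_T(\mu)^{d+1}$ is the least $A\in[0,\infty]$ such that
 \begin{equation}\label{trace}
  \int|\varphi_g(0)|^q\dd\mu\le A\|g\|^q,
 \end{equation}
 whether $g$ ranges over $L^q\cap L^\infty(D_T;\R^d)$ or over
 $C_c^\infty(D_T;\R^d)$.
\item $K_T$ is nondecreasing in $\mu$, and $K_T(\mu*\eta_n)\le K_T(\mu)$.
\item If $K(\mu)<\infty$, then the supremum of $\mu(Q)$ over all
 $\rho$-cubes tends to $0$ as $\rho\downarrow0$, and
 \[
  E(t):=\int_0^t\big\||\nabla G_s|*\mu\big\|_p^p\dd s\longrightarrow0
  \qquad\text{as }t\downarrow0 .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f\in L^p(\mu)$, Fubini's theorem gives
\[
 \int\varphi_g(0)f\dd\mu=\iint_{D_T}g\cdot\nabla S(t)(f\mu).
\]
Take the supremum over $\|f\|_{L^p(\mu)}\le1$ and $\|g\|\le1$ in either
order. This gives $A^{1/q}=K_T(\mu)^{1/p}$, and $q/p=d+1$.

(b) Monotonicity is clear from \eqref{trace}. That inequality holds with
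the same constant for all translates of $\mu$, hence for their averages.

(c) Fix $T$ with $K_T(\mu)<\infty$. If $\mu$ had an atom, its indicator
function would make the integral in \eqref{K} a positive multiple of
$\int_0^T\dd t/t$. So $\mu$ is finite and has no atoms, which implies the
first claim. Next, $\|\Delta S(2\tau)\mu\|_p\le
C\tau^{-1/2}\|\nabla S(\tau)\mu\|_p$, so for $s<T$
\[
 \|S(2s)\mu\|_p\le\|S(2T)\mu\|_p
 +C\int_s^T\tau^{-1/2}\|\nabla S(\tau)\mu\|_p\dd\tau .
\]
Taking $f$ constant in \eqref{K} shows that
$\int_0^T\|\nabla S(\tau)\mu\|_p^p\dd\tau<\infty$. Hence \eqref{hardy2} with
$r=p$ and $\alpha=-p/2$ gives $\int_0^Ts^{-p/2}\|S(2s)\mu\|_p^p\dd s<\infty$.
Since $|\nabla G_s|\le Cs^{-1/2}G_{2s}$, we get $E(T)<\infty$.
\end{proof}

\subsection{Regular data}

A \emph{regular datum} is a function $0\le w\in L^1\cap W^{1,\infty}(\R^d)$.
The next lemma is standard; see \cite{AB98,BSW02,GGK03}. To obtain it, one
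makes $|\xi|^p$ globally Lipschitz by modifying it for
$|\xi|>\|\nabla w\|_\infty$, and solves the Duhamel equation by contraction
in the norms $\sup_t(\|u\|_r+\sqrt t\,\|\nabla u\|_r)$, $r=1,\infty$. The
maximum principle for $u(t,x+h)-u(t,x)$ shows that the modification is not
felt.

\begin{lemma}\label{lem:regular}
For a regular datum $w$ there is a unique classical solution
$u\in C([0,\infty)\times\R^d)$ with $u$ and $\nabla u$ bounded. It satisfies
Duhamel's formula, and:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_\infty$ are nonincreasing in
 $t$, and $u$ is nondecreasing in $w$;
\item $u\in C([0,\infty);L^1)$, $u(t)\ge S(t)w$, and
 $\|u(t)\|_1=\|w\|_1+\int_0^t\|\nabla u(s)\|_p^p\dd s$;
\item $u(t,x)\to0$ as $|x|\to\infty$, locally uniformly in $t\ge0$;
\item on bounded subsets of $W^{1,\infty}$, the map $w\mapsto u(t)$ is
 continuous in $L^1$.
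\end{enumerate}
\end{lemma}

``The solution with datum $w$'' will always mean this one when $w$ is
regular.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is $\eps_0=\eps_0(d)>0$ as follows. Let $u$ be the solution with a
regular datum, $0<M\le\eps_0$ and $T\le\rho^2$. If $\int_Qu(t)\le M$ for
all $\rho$-cubes $Q$ and all $t\le T$, then for $0<t\le T$
\[
 u\le CMt^{-d/2},\qquad |\nabla u|\le CMt^{-(d+1)/2},\qquad
 p|\nabla u|^{p-1}\le t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Tiling $\R^d$ by $\sqrt t$-cubes gives
$\|\nabla^jS(t/2)u(t/2)\|_\infty\le CMt^{-(d+j)/2}$ for $j=0,1$. The function
$B(t):=\sup_{s\le t}s^{(d+1)/2}\|\nabla u(s)\|_\infty$ is continuous, and
$B(0+)=0$. By Duhamel's formula on $(t/2,t)$,
\[
 \|\nabla u(t)\|_\infty\le CMt^{-\frac{d+1}2}
 +CB(t)^p\int_{t/2}^t(t-s)^{-\frac12}s^{-\frac{d+2}2}\dd s,
\]
so $B\le C_1M+C_1B^p$ on $(0,T]$ with $C_1=C_1(d)$. If
$C_1(2C_1\eps_0)^{p-1}<\frac12$, then $B$ cannot take the value $2C_1M$, and
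hence $B<2C_1M$. Duhamel's formula now gives the bound on $u$. The last
inequality follows after decreasing $\eps_0$.
\end{proof}

\subsection{Supersolutions}\label{subsec:super}

A \emph{smooth supersolution} is a nonnegative $C^{1,2}$ function $v$ on a
time interval times $\R^d$ with $v_t-\Delta v\ge|\nabla v|^p$. Comparison
with the heat flow of compactly supported minorants of $v(t)$ gives
\begin{equation}\label{supercal}
 v(t+s)\ge S(s)v(t).
\end{equation}

Let $v$ be a weak supersolution on $(0,T)$ with datum $\mu$, and let
$0\le\zeta\in C_c^2(\R^d)$. By Definition~\ref{def:sol}, the left-hand side
of
\begin{equation}\label{mono}
 \int v(t)\zeta-\int_0^t\!\!\int v\,\Delta\zeta\ \ge\ \int\zeta\dd\mu
\end{equation}
agrees a.e.\ with a nondecreasing function of $t$, and the inequality holds
for a.e.\ $t$. In particular $v\in L^\infty(0,T';L^1(B_R))$ for all $T'<T$
and $R>0$. Choose probability densities $\theta_k\in C_c^\infty(0,1/k)$ and
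put
\[
 v_{n,k}(t):=\int\theta_k(s)\,v(t+s)*\eta_n\dd s\qquad(0\le t<T-1/k).
\]
By Jensen's inequality these are smooth supersolutions, up to and
including $t=0$. Applying \eqref{mono} to $\zeta*\eta_n$ and to
$\eta_n(x-\cdot)$ gives, respectively,
\begin{gather}
 \liminf_{n\to\infty}\int v_{n,n}(0)\zeta\ge\int\zeta\dd\mu
 \qquad\text{for }0\le\zeta\in C^2_c(\R^d),\label{moll1}\\
 v_{n,k}(0)\ge\mu*\eta_n-o(1)\qquad\text{locally uniformly, as }k\to\infty
 \text{ with $n$ fixed}.\label{moll2}
\end{gather}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}

\subsection{The basic identity}

Given functions $u\ge0$, $\phi$ and a vector field $g$ on $\R^d$, put
\[
 N:=\int u|\phi|^q,\qquad X:=\int u^{1+\frac2d}|\phi|^q,\qquad
 Y:=\int|\nabla u|^p|\phi|^q,\qquad Z:=\int|\nabla\phi|^q,\qquad
 W:=\int|g|^q,
\]
\[
 R:=q(q-1)\int u|\phi|^{q-2}\big(|\nabla\phi|^2-g\cdot\nabla\phi\big).
\]
Suppose that they depend on time, that $\phi$ and $g$ are smooth with
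compact support in $x$, and that $\phi_t+\Delta\phi=\dv g+h$. Then
\[
 (\partial_t+\Delta)|\phi|^q=q|\phi|^{q-2}\phi\,(\dv g+h)
 +q(q-1)|\phi|^{q-2}|\nabla\phi|^2 .
\]
If $u$ is a classical solution, integration by parts therefore gives
\begin{equation}\label{identity}
 N'=Y-q\int|\phi|^{q-2}\phi\,\nabla u\cdot g+R+q\int u|\phi|^{q-2}\phi\,h .
\end{equation}
For a smooth supersolution, \eqref{identity} holds with $\ge$ in place of
$=$.

\begin{lemma}[The remainder]\label{lem:remainder}
For every $\delta\in(0,\frac12)$ there is $\eps(\delta)>0$, depending only
on $\delta$ and $d$, as follows. Let $u\ge0$ and $\phi$ belong to
$C^1(\R^d)$, with $X<\infty$. If $\int_Qu\le\eps(\delta)$ for every
$\rho$-cube $Q$ that meets $\supp\phi$, then
\[
 X+|R|\le\delta\,\big(Y+Z+W+\rho^{-2}N\big).
\]
\end{lemma}

\begin{proof}
Let $F:=u^{1+1/d}|\phi|^q$, and let $Q$ be a $\rho$-cube with
$\int_Qu\le\eps$. By H\"older's inequality and the embedding of $W^{1,1}(Q)$
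into $L^{d/(d-1)}(Q)$, which is $L^\infty(Q)$ if $d=1$,
\[
 \int_Qu^{1+\frac2d}|\phi|^q=\int_Qu^{\frac1d}F
 \le C\eps^{\frac1d}\int_Q\big(|\nabla F|+\rho^{-1}F\big).
\]
We have $|\nabla F|\le Cu^{1/d}|\nabla u||\phi|^q
+Cu^{1+1/d}|\phi|^{q-1}|\nabla\phi|$, and Young's inequality gives
\begin{gather*}
 u^{\frac1d}|\nabla u|\le u^{1+\frac2d}+|\nabla u|^p,\qquad
 \rho^{-1}u^{1+\frac1d}\le u^{1+\frac2d}+\rho^{-2}u,\\
 u^{1+\frac1d}|\phi|^{q-1}|\nabla\phi|\le u^{1+\frac2d}|\phi|^q+|\nabla\phi|^q .
\end{gather*}
Summing over a tiling by $\rho$-cubes, we find
$X\le C\eps^{1/d}(X+Y+Z+\rho^{-2}N)$. For small $\eps$ this implies
\[
 X\le C\eps^{1/d}\big(Y+Z+\rho^{-2}N\big).
\]
Since $q-2=d$, Young's inequality with exponents $q/d$ and $q/2$ gives
\[
 |R|\le C\int u|\phi|^d\big(|\nabla\phi|^2+|g|^2\big)
 \le\frac\delta2(Z+W)+C_\delta X .
\]
The last two estimates prove the lemma if $\eps$ is small in terms of
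$\delta$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:B}(b) and \ref{thm:A}(b)}

\begin{lemma}[No concentration]\label{lem:noconc}
Given $\eps,A,R_0,T>0$ there is $r>0$ as follows. If $v$ is a smooth
supersolution on $(0,T]$ and $\int_{B_{R_0+2}}v(t)\le A$ for all $t$, then
\[
 \int_{B_r(x_0)}v(t_0)\le\eps\qquad\text{for }|x_0|\le R_0,\ 0<t_0\le T/2 .
\]
\end{lemma}

\begin{proof}
Testing with a fixed cut-off function gives
\begin{equation}\label{gradp}
 \int_0^T\!\!\int_{B_{R_0+1}}|\nabla v|^p\le C(R_0,T)\,A .
\end{equation}
Let $c:=(4\pi)^{-d/2}e^{-1}$, choose $L\ge1$ with $A/|B_L|\le c\eps/2$, and
put $s_1:=\min\{T/2,L^{-2}\}$. Suppose that
$\int_{B_r(x_0)}v(t_0)>\eps$ with $r^2<s_1$, and let $r^2\le s\le s_1$. By
\eqref{supercal}, $v(t_0+s)\ge c\eps s^{-d/2}$ in $B_{\sqrt s}(x_0)$. The
mean of $v(t_0+s)$ over $B_{L\sqrt s}(x_0)\subset B_{R_0+1}$ is at most half
of this number. Poincar\'e's inequality on the larger ball yields
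\[
 |B_{\sqrt s}|\Big(\frac{c\eps}2\,s^{-d/2}\Big)^p
 \le C(L\sqrt s)^p\int_{B_{R_0+1}}|\nabla v(t_0+s)|^p .
\]
Since $\frac d2-\frac{(d+1)p}2=-1$, the last integral is at least $c'/s$,
with $c'=c'(d,\eps,A)>0$. Integrating in $s$ and using \eqref{gradp}, we
obtain $c'\log(s_1/r^2)\le C(R_0,T)A$. This is false for small $r$.
\end{proof}

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $\delta\in(0,\frac12)$, $\rho>0$, $0<\tau\le1$, and let
$\chi\in C_c^\infty(\R^d)$ satisfy $0\le\chi\le1$ and
$|\nabla\chi|,|\Delta\chi|\le1$. Let $v$ be a smooth supersolution on
$[0,\tau]$ such that $\int_Qv(t)\le\eps(\delta)$ for $0<t\le\tau$ and every
$\rho$-cube $Q$ that meets $\supp\chi$. Then
\[
 \int v(0)\,|\chi\varphi_g(0)|^q\le e^{C_{\delta,\rho}\tau}\,
 (\Lambda+C\delta)\,\|g\|^q\qquad\text{for all }g\in C_c^\infty(D_\tau;\R^d).
\]
The constants do not depend on $\chi$.
\end{lemma}

\begin{proof}
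The function $\phi:=\chi\varphi_g$ satisfies
\[
 \phi_t+\Delta\phi=\dv(\chi g)+h,\qquad
 h:=(2\nabla\varphi_g-g)\cdot\nabla\chi+\varphi_g\Delta\chi .
\]
Form $N,X,Y,Z,W,R$ with $v$, $\phi$ and $\chi g$, and put $H:=\int|h|^q$. By
\eqref{CZ},
\begin{equation}\label{ZWH}
 \int_0^\tau W\le\|g\|^q,\qquad\int_0^\tau(Z+H)\le C\|g\|^q .
\end{equation}
By Young's inequality, and because $1<p<1+\frac2d$,
\[
 q\int v|\phi|^{q-1}|h|\le\delta H+C_\delta\int v^p|\phi|^q
 \le\delta H+X+C'_\delta N .
\]
Thus \eqref{identity}, H\"older's inequality and Lemma~\ref{lem:remainder}
give
\begin{align*}
 N'+C_{\delta,\rho}N&\ge(1-\delta)Y-qY^{1/p}W^{1/q}-\delta(Z+W+H)\\
 &\ge-(1-\delta)^{1-q}\Lambda W-\delta(Z+W+H).
\end{align*}
Multiply by $e^{C_{\delta,\rho}t}$ and integrate over $(0,\tau)$. The claim
follows from $N(\tau)=0$ and \eqref{ZWH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textnormal{(b)}]
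\emph{Step 1: sequences of smooth supersolutions.} Suppose that $v_n$ are
smooth supersolutions on a common interval $[0,T']$ such that
\begin{equation}\label{seq}
 \sup_n\sup_{t\le T'}\int_{B_r}v_n(t)<\infty\quad(r>0),\qquad
 \liminf_{n\to\infty}\int v_n(0)\zeta\ge\int\zeta\dd\mu\quad(0\le\zeta\in C_c^2).
\end{equation}
We show that $K(\mu|_B)\le d+1$ for every ball $B$. Take $\chi$ as in
Lemma~\ref{lem:trace} with $\chi=1$ on $B$, and fix $\delta$. By
Lemma~\ref{lem:noconc} there is $\rho>0$, independent of $n$, such that
Lemma~\ref{lem:trace} applies to every $v_n$ for every
$\tau\le\min\{1,T'/2\}$. Let $n\to\infty$, using \eqref{seq} with
$\zeta=|\chi\varphi_g(0)|^q$. By Lemma~\ref{lem:dual}(a),
\begin{equation}\label{Kbound}
 K_\tau(\mu|_B)^{d+1}\le e^{C_{\delta,\rho}\tau}(\Lambda+C\delta).
\end{equation}
Letting first $\tau\downarrow0$ and then $\delta\downarrow0$ gives
$K(\mu|_B)\le d+1$.

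\emph{Step 2: nonexistence.} If $v$ were a weak supersolution on $(0,T)$,
then by Section~\ref{subsec:super} the functions $v_{n,n}$, for large $n$,
would satisfy \eqref{seq} with $T'=T/2$. This contradicts Step~1.

\emph{Step 3: complete blow-up.} Suppose that $u_n$ does not tend to
$+\infty$ locally uniformly. Along a subsequence there are points
$(t_n,x_n)\to(t_0,x_0)\in D_T$ with $u_n(t_n,x_n)\le A<\infty$. By
\eqref{supercal},
\[
 \int G_{t_n-t}(x_n-y)\,u_n(t,y)\dd y\le A\qquad(0<t<t_n).
\]
So for every $r$, the integrals $\int_{B_r}u_n(t)$ are bounded for
$t\le t_0/2$ and large $n$. By this bound and \eqref{mono},
$\int u_n(1/n)\zeta\ge\int\zeta\dd\mu_n-O(1/n)$. Hence
$v_n:=u_n(1/n+\cdot)$ satisfies \eqref{seq} with $T'=t_0/4$, again
contradicting Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textnormal{(b)}]
Suppose that such a function $u$ exists. Its spatial mollifications are
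bounded continuous supersolutions of the heat equation, so
$u(t)\ge S(t)u_0\ge0$. Testing the equation on $(s,T)$ and letting
$s\downarrow0$ by monotone convergence shows that $u$ is a weak solution.

The set $\{u(t):0\le t\le T\}$ is compact in $L^1$. So, given $\delta$, there
is $\rho$ such that $\int_Qu(t)\le\eps(\delta)$ for all $t$ and all
$\rho$-cubes in $\R^d$. The mollifications $u_{n,n}$ inherit this bound.
Lemma~\ref{lem:trace} and \eqref{moll1} now give \eqref{Kbound} for all
$\tau\le\min\{1,T/2\}$, with $\rho$ independent of $B$. Letting $B$ exhaust
$\R^d$ in \eqref{trace} gives the same bound for $K_\tau(u_0)^{d+1}$.
Therefore $K(u_0)\le d+1$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:B}(a) and \ref{thm:A}(a)}

Let $K(\mu)<d+1$ and $m:=\mu(\R^d)$. Let $u_n$ be the solution with the
regular datum $w_n:=\mu*\eta_n$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
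There are $\eps\in(0,\eps_0]$, $\rho>0$, $T\in(0,\rho^2]$ and $C_\mu$,
independent of $n$, such that $\mu(Q)\le\eps/4$ for every $\rho$-cube $Q$
and
\begin{equation}\label{apriori}
 \|u_n(t)-S(t)w_n\|_1\le C_\mu\big(E(t)+t\big)\le\frac\eps4
 \qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Fix $T_0$ with $A:=K_{T_0}(\mu)^{d+1}<\Lambda$. Let $\delta\in(0,\frac12)$ be a
number depending only on $d$ and $A$, to be chosen in Step~3, and put
$\eps:=\min\{\eps(\delta),\eps_0\}$. Lemma~\ref{lem:dual}(c) provides $\rho$
with $\mu(Q)\le\eps/4$ for all $\rho$-cubes. We drop the index $n$ and write
\[
 J(t):=\|u(t)-S(t)w\|_1=\|u(t)\|_1-m .
\]
This function is continuous and nondecreasing, and $J(0)=0$. Assume that
\begin{equation}\label{boot}
 0<\tau\le\min\{T_0,\rho^2/2\}\qquad\text{and}\qquad J(\tau)\le\eps/2 .
\end{equation}
Since $\int_QS(t)w$ is an average of the $\mu$-measures of translates of $Q$,
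\begin{equation}\label{localmass}
 \int_Qu(t)\le\int_QS(t)w+J(t)\le\eps
 \qquad\text{for all $\rho$-cubes $Q$ and }t\le\tau .
\end{equation}

\emph{Step 1: an inequality for arbitrary $g$.} Let
$g\in L^q\cap L^\infty(D_\tau;\R^d)$ and $\phi:=1+\varphi_g$. We claim that
for $0\le t\le\tau$
\begin{equation}\label{integrated}
 N(t)\le N(0)+\int_0^t\Big(Y-q\int|\phi|^{q-2}\phi\,\nabla u\cdot g\Big)
 +\delta\int_0^t\big(Y+Z+W+\rho^{-2}N\big).
\end{equation}
First let $g\in C_c^\infty(D_\tau;\R^d)$. Then $|\phi|^q-1$ decays rapidly in
$x$, together with its derivatives up to order two, so it is an admissible
test function. The constant $1$ is admissible by
Lemma~\ref{lem:regular}(b). Hence \eqref{identity} holds in integrated form
with $h=0$, and \eqref{integrated} follows from \eqref{localmass} and
Lemma~\ref{lem:remainder}.

In general, choose uniformly bounded $g_k\in C_c^\infty$ with $g_k\to g$ in
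$L^q$. Then $g_k\to g$ in $L^r$ for $q<r<\infty$. Since
$\nabla G\in L^{r'}(D_\tau)$, we get $\varphi_{g_k}\to\varphi_g$ uniformly.
Also $\nabla\varphi_{g_k}\to\nabla\varphi_g$ in $L^q$ by \eqref{CZ}. As
$u\in C([0,\tau];L^1)$ and $\nabla u\in L^p(D_\tau)$, every term in
\eqref{integrated} passes to the limit.

\emph{Step 2: the choice of $g$.} The field
$b:=(p-1)|\nabla u|^{p-2}\nabla u$ lies in $L^q\cap L^\infty(D_\tau;\R^d)$.
For bounded $\phi$,
\[
 \|\varphi_{b\phi}(t)\|_\infty\le
 C\|b\|_\infty\int_t^\tau(s-t)^{-1/2}\|\phi(s)\|_\infty\dd s .
\]
So $\phi\mapsto1+\varphi_{b\phi}$ is a contraction on the bounded continuous
functions, for the norm $\sup_te^{-L(\tau-t)}\|\phi(t)\|_\infty$ with $L$
large. Let $\phi$ be its fixed point and $g:=b\phi$. Then $W=(p-1)^qY$ and
\[
 Y-q\int|\phi|^{q-2}\phi\,\nabla u\cdot g=(1-p)Y=-\Lambda W .
\]
With \eqref{CZ}, inequality \eqref{integrated} becomes
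\begin{equation}\label{Nineq}
 N(t)\le N(0)-\Lambda\int_0^tW+C\delta\|g\|^q+\delta\rho^{-2}\int_0^tN .
\end{equation}

\emph{Step 3: the initial term.} By Lemma~\ref{lem:dual}(a),(b) and
H\"older's inequality,
\[
 \int w|\varphi_g(0)|^q\le A\|g\|^q,\qquad
 \int w|\varphi_g(0)|\le\int_0^\tau\!\!\int|g|\,\big(|\nabla G_s|*w\big)
 \le E(\tau)^{1/p}\|g\| .
\]
The first bound gives $N(0)\le C(m+\|g\|^q)$. Since $\tau\le\rho^2/2$, it
follows from \eqref{Nineq} that $\sup_{[0,\tau]}N\le C(m+\|g\|^q)$. Both
bounds, together with $|1+y|^q\le1+C_\delta|y|+(1+\delta)|y|^q$, give the
sharper estimate
\[
 N(0)\le m+C_\delta E(\tau)^{1/p}\|g\|+(1+\delta)A\|g\|^q .
\]
Insert these estimates into \eqref{Nineq} at $t=\tau$, where
$N(\tau)=m+J(\tau)$. We obtain
\[
 J(\tau)\le-\big(\Lambda-(1+\delta)A-C\delta\big)\|g\|^q
 +C_\delta E(\tau)^{1/p}\|g\|+Cm\rho^{-2}\tau,
\]
with $C$ depending only on $d$. We choose $\delta$ so that the first
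bracket is positive. Young's inequality then eliminates $\|g\|$, and
\eqref{boot} implies $J(\tau)\le C_\mu(E(\tau)+\tau)$.

\emph{Step 4: continuity argument.} By Lemma~\ref{lem:dual}(c) there is
$T\le\min\{T_0,\rho^2/2\}$ with $C_\mu(E(T)+T)\le\eps/4$. On $[0,T]$, the
bound $J\le\eps/2$ implies $J\le\eps/4$. Since $J$ is continuous and
$J(0)=0$, \eqref{boot} holds for all $\tau\le T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B}\textnormal{(a)} and
\ref{thm:A}\textnormal{(a)}]
\emph{Step 1: existence.} By \eqref{localmass}, Lemma~\ref{lem:smooth} and
Lemma~\ref{lem:regular}(a), the functions $u_n$ and $\nabla u_n$ are bounded
on $[\tau,\infty)\times\R^d$ for each $\tau>0$, uniformly in $n$. By
interior parabolic estimates, a subsequence converges in $C^{1,2}_{\rm loc}$
to a solution $U\ge0$ of the equation in $(0,\infty)\times\R^d$. Fatou's
lemma and \eqref{apriori} give
\[
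 \|U(t)-S(t)\mu\|_1\le C_\mu\big(E(t)+t\big)\qquad(0<t\le T).
\]
Testing the equation on $(s,\infty)$ and letting $s\downarrow0$ shows that
$U$ is a weak solution with datum $\mu$. For $0<\tau\le T$ the function
$U(\tau)$ is a regular datum, and $U(\tau+\cdot)$ is the corresponding
solution by uniqueness. Hence $U\in C((0,\infty);L^1)$, and $U$ is a strong
solution. If $\mu=u_0\in L^1$, then $S(t)u_0\to u_0$ in $L^1$, which proves
Theorem~\ref{thm:A}(a).

\emph{Step 2: minimality.} Let $v$ be a weak supersolution on $(0,T_1)$.
Fix $n$, $T'<T_1$ and $\beta>0$. By Lemma~\ref{lem:regular}(c), $u_n\le\beta$
outside some ball $B_r$ for $t\le T'$. By \eqref{moll2},
$w_n\le v_{n,k}(0)+\beta$ in $B_r$ for large $k$. The comparison principle
in $B_r$ gives $u_n\le v_{n,k}+\beta$ on $[0,T']\times\R^d$. Let
$k\to\infty$, then $\beta\downarrow0$, then $n\to\infty$. This gives $U\le v$
a.e.
\end{proof}

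\section{Proof of Theorems~\ref{thm:C}, \ref{thm:D} and Corollary~\ref{cor:E}}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(a)}]
We may assume that $x_0=0$ and $\mu=\mu|_{B_1}$. Let $h\in C^1(\R)$ vanish
on $(-\infty,0]$, with $0\le h'\in C_c(0,\infty)$ and $h'\not\equiv0$. For
$L>1$ put
\[
 c(t):=\frac1L\,h'\Big(\frac{\log(1/t)}{2L}\Big),\qquad
 g(t,x):=c(t)\,|\nabla G_t(x)|^{p-2}\nabla G_t(x).
\]
Given $T>0$, the support of $c$ is a compact subset of $(0,T)$ when $L$ is
large. Then $g\in L^q\cap L^\infty(D_T;\R^d)$ and
\[
 \|g\|^q=\kappa\int_0^Tc(t)^q\,\frac{\mathrm dt}t
 =2\kappa L^{1-q}\int_0^\infty(h')^q .
\]
By scaling,
\[
 \varphi_g(0,y)=\int_0^Tc(t)\,\Psi\Big(\frac y{\sqrt t}\Big)\frac{\mathrm dt}t,
 \qquad
 \Psi(z):=\int\nabla G_1(x-z)\cdot|\nabla G_1(x)|^{p-2}\nabla G_1(x)\dd x .
\]
The function $\Psi$ is Lipschitz, has Gaussian decay, and $\Psi(0)=\kappa$.
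So $|\Psi(z)-\kappa\mathbf 1_{\{|z|<1\}}|\le C\min\{|z|,|z|^{-1}\}$, and
\[
 \varphi_g(0,y)=2\kappa\,h\Big(\frac{\log(1/|y|)}L\Big)+O(1/L)
\]
uniformly in $y$, with the value $h(\infty)$ at $y=0$. By Tonelli's theorem,
\[
 I_L:=L^{q-1}\int h\Big(\frac{\log(1/|y|)}L\Big)^q\dd\mu(y)
 =\int_0^\infty(h^q)'(s)\,L^{d+1}\mu\big(B_{e^{-Ls}}\big)\dd s .
\]
Take $q$-th roots in \eqref{trace}, multiply by $L^{(q-1)/q}$ and use
Minkowski's inequality. The error $O(1/L)$ contributes $O(L^{-1/q})$. Letting
$L\to\infty$ and then $T\downarrow0$, we obtain
\begin{equation}\label{lower}
 K(\mu)^{d+1}\int_0^\infty(h')^q\ \ge\ (2\kappa)^{d+1}\limsup_{L\to\infty}I_L .
\end{equation}

Fatou's lemma and an integration by parts give
\[
 \liminf_{L\to\infty}I_L\ge\underline a\int_0^\infty(h^q)'(s)\,s^{1-q}\dd s
 =(d+1)\,\underline a\int_0^\infty\Big(\frac{h(s)}s\Big)^q\dd s .
\]
The constant $p^q$ in \eqref{hardy1} with $r=q$ is optimal, and by density it
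is approached by our functions $h'$. Hence
\[
 K(\mu)^{d+1}\ge(2\kappa)^{d+1}(d+1)\,p^{d+2}\,\underline a
 =\Lambda\,\underline a/a_d .
\]
If instead $h'\in C_c(0,1)$ and $h(1)=1$, then
$I_L\ge L^{d+1}\mu(B_{e^{-L}})$, and $\int(h')^q$ can be made arbitrarily
close to $1$. So \eqref{lower} gives
$K(\mu)^{d+1}\ge(2\kappa)^{d+1}\overline a=\Lambda\,\overline a/b_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(b)}]
Write $\mu=u_0\dd x$. Let $a$ be any number larger than the upper limit in
the statement, let $\delta>0$, and put $F_t:=\{u_0>\delta t^{-d/2}\}$. There
is $T\in(0,1)$ such that
\[
 \mu(F_t)\le y(t):=a\Big(\frac12\log\frac1t\Big)^{-(d+1)}\qquad(0<t\le T).
\]
Let $\int|f|^p\dd\mu\le1$, and let $f^*$ be the decreasing rearrangement of
$|f|$ with respect to $\mu$. Split $fu_0$ according to $F_t$. Young's
convolution inequality gives
\[
 \|\nabla S(t)(fu_0)\|_p\le
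 \Big(\frac\kappa t\Big)^{1/p}\int_0^{y(t)}f^*
 +Ct^{-1/2}\Big(\int_{\R^d\setminus F_t}|f|^pu_0^p\Big)^{1/p}
 =:P_1(t)+P_2(t).
\]
Since $\mathrm dt/t=2(p-1)a^{p-1}y^{-p}\dd y$, inequality \eqref{hardy1} with
$r=p$ yields
\[
 \int_0^TP_1^p\dd t\le2\kappa(p-1)a^{p-1}\int_0^\infty
 \Big(\frac1y\int_0^yf^*\Big)^p\dd y\le2\kappa(p-1)\,q^pa^{p-1}.
\]
By Tonelli's theorem and $(2-p)/d=p-1$,
\[
 \int_0^TP_2^p\dd t\le C\int_{\{u_0>0\}}|f|^pu_0^p
 \int_0^{(\delta/u_0)^{2/d}}t^{-p/2}\dd t\dd x\le C\delta^{p-1}.
\]
As $\delta$ is arbitrary, Minkowski's inequality gives
$K(u_0)\le2\kappa(p-1)q^pa^{p-1}$. Raised to the power $d+1$, this reads
$K(u_0)^{d+1}\le\Lambda a/a_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(c)}]
For $r<\frac12$,
\[
 \Big(\log\frac1r\Big)^{d+1}\int_{B_r}u_A=\frac{A|\mathbb S^{d-1}|}{d+1}
 =\frac A{A_d}\,a_d .
\]
Moreover $\{u_A>r^{-d}\}\subset B_r$ for small $r$. Parts (a) and (b) give
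$K(u_A)=(d+1)(A/A_d)^{1/(d+1)}$, and Theorem~\ref{thm:B} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

We add to the approximate data a narrow bump, with its mass tuned to have a
prescribed effect at time $T$. The effect survives in the limit, while the
bump leaves no initial trace.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\eps,\rho,T$ be as in Lemma~\ref{lem:apriori}, and $\gamma_0:=\eps/4$.

\emph{Step 1: construction.} By Lemma~\ref{lem:regular}, the mass at time
$T$ of the solution with datum $w_n+\lambda\eta_n(\cdot-x_0)$ is continuous
in $\lambda\ge0$ and at least $\lambda$. So for a suitable $\lambda$ this
solution, which we call $V_n$, satisfies
\[
 V_n\ge u_n,\qquad\|V_n(T)\|_1=\|u_n(T)\|_1+\gamma .
\]
The mass is nondecreasing in time, so
$\|V_n(t)-S(t)w_n\|_1\le\eps/4+\gamma$ for $t\le T$. As in
\eqref{localmass}, $\int_QV_n(t)\le\eps$ for all $\rho$-cubes. Thus
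Lemma~\ref{lem:smooth} applies to $V_n$ and $u_n$ with $M=\eps$. Along a
subsequence, $u_n\to U$ and $V_n\to V$ in $C^{1,2}_{\rm loc}$, where $V$
solves the equation in $(0,\infty)\times\R^d$.

\emph{Step 2: localization.} By Lemma~\ref{lem:smooth}, the difference
$z:=V_n-u_n$ satisfies, for $0<t\le T$ and some $C_1=C_1(d)$,
\[
 0\le z\le C_1Mt^{-d/2},\qquad z_t-\Delta z\le t^{-1/2}|\nabla z| .
\]
For a unit vector $\nu$ put $y:=(x-x_0)\cdot\nu-1/n$ and
\[
 \bar z:=C_1Mt^{-d/2}\exp\big(d+4-y/\sqrt t\,\big).
\]
Where $y\le(d+4)\sqrt t$ we have $z\le\bar z$. In the complementary region,
\[
 \bar z_t-\Delta\bar z-t^{-1/2}|\nabla\bar z|
 =\frac{\bar z}{2t}\Big(\frac y{\sqrt t}-d-4\Big)>0 .
\]
In that region $z$ tends to $0$ uniformly as $t\downarrow0$ and as
$|x|\to\infty$, because $z(0)=0$ for $y\ge0$ and by
Lemma~\ref{lem:regular}(c). A positive supremum of $z-\bar z$ would
therefore be attained in the region, at a time $t>0$. At that point
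$\nabla z=\nabla\bar z$ and $(\partial_t-\Delta)(z-\bar z)\ge0$, which
contradicts the two differential inequalities. Hence $z\le\bar z$ for every
$\nu$, that is,
\begin{equation}\label{tail}
 0\le V_n-u_n\le CMt^{-d/2}\exp\Big(-\frac{|x-x_0|-1/n}{\sqrt t}\Big)
 \qquad(0<t\le T).
\end{equation}
This gives the stated bound on $V-U$. By dominated convergence,
$\|V(T)-U(T)\|_1=\gamma$.

\emph{Step 3: the initial value.} The norms $\|V(t)\|_1$ are bounded for
$t\le T$. Given $\beta>0$, Lemma~\ref{lem:noconc} provides $r>0$ with
$\int_{B_r(x_0)}V(t)\le\beta$ for $t\le T/2$. Outside $B_r(x_0)$, the integral
of $V(t)-U(t)$ tends to $0$ as $t\downarrow0$, by Step~2. Therefore
$\|V(t)-U(t)\|_1\to0$. As in the construction of $U$, it follows that $V$ is
a strong solution with datum $\mu$.

\emph{Step 4: the rate.} Let $\mu=0$, so that $u_n=U=0$, and put
$M(t):=\|V(t)\|_1$. Then $M(0+)=0$. Also $M(\tau)>0$ for $0<\tau\le T$,
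since $V(\tau)=0$ would force $V(T)=0$. Lemma~\ref{lem:smooth} and Step~2
apply on $(0,\tau]$ with $M=\|V_n(\tau)\|_1\le\gamma$, and these numbers
converge to $M(\tau)$ by \eqref{tail}. Hence
\[
 v_\tau(t,x):=M(\tau)^{-1}\tau^{d/2}\,V\big(\tau t,x_0+\sqrt\tau\,x\big),
 \qquad0<t\le1,
\]
satisfies $\|v_\tau(1)\|_1=1$ and
\[
 \partial_tv_\tau-\Delta v_\tau=M(\tau)^{p-1}|\nabla v_\tau|^p,\qquad
 v_\tau\le Ct^{-\frac d2}e^{-|x|/\sqrt t},\qquad
 |\nabla v_\tau|\le Ct^{-\frac{d+1}2}.
\]
For $\frac12\le t\le1$ this is a linear equation with bounded drift, so
interior estimates give $|\nabla v_\tau(1,x)|\le Ce^{-|x|}$. As
$\tau\downarrow0$, every limit of $v_\tau$ is a caloric function of mass one
that concentrates at the origin as $t\downarrow0$. It is therefore $G_t$. By
dominated convergence,
\[
 \frac{\tau M'(\tau)}{M(\tau)^p}=\|\nabla v_\tau(1)\|_p^p\longrightarrow\kappa .
\]
Integrating, $M(\tau)^{1-p}=\big((p-1)\kappa+o(1)\big)\log\frac1\tau$, which
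is \eqref{rate}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:E}}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
(a) Let $\mathcal O_k$ be the set of $u_0\in L^1_+$ such that
$(\log\frac1r)^{d+1}\int_{B_r}u_0>k$ for some $r<1/k$. It is open. It is
dense, since it contains $u_0+\beta\eta_n$ for any $u_0\in L^1_+$, any
$\beta>0$ and large $n$. By Baire's theorem, $\bigcap_k\mathcal O_k$ is a
dense $G_\delta$ set. Its elements have $\overline a=\infty$ at the origin, so
Theorems~\ref{thm:C}(a) and \ref{thm:B}(b) apply to them. The datum $u_A$
with $A>A_d$ has the stated integrability.

(b) The hypothesis implies
$(\log\lambda)^{d+1}\int_{\{u_0>\lambda\}}u_0\to0$ as $\lambda\to\infty$. Hence
$K(u_0)=0$ by Theorem~\ref{thm:C}(b), and Theorem~\ref{thm:D} applies.

(c) Choose $f_j\in\bigcap_k\mathcal O_k$ with $f_j\to u_0$ in $L^1$. By
Theorem~\ref{thm:B}(b), there is $n_j$ such that
$\|f_j*\eta_{n_j}-f_j\|_1\le1/j$ and the solution with datum
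$f_j*\eta_{n_j}$ exceeds $j$ on $[1/j,j]\times B_j$. These data have the
required properties.
\end{proof}

\end{document}
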